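\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\title{Visibility in hypercubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $M$ of vertices of a graph $G$ is a mutual-visibility set if every two of its members are joined by a shortest path of $G$ whose interior avoids $M$. Let $\mu(G)$ be the maximum size of such a set. Using Tur\'an densities of daisy hypergraphs, Axenovich and Liu proved that the $n$-dimensional hypercube satisfies $\mu(Q_n)>\frac{14}{75}\cdot2^n$. We give a self-contained one-page proof of the stronger bound $\mu(Q_n)>\frac{4}{21}\cdot2^n$ for every $n$. Our set lies in layers whose gaps alternate between $3$ and $4$. With this spacing, a union bound is the only estimate needed.
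\end{abstract}

\maketitle

\section{Introduction}
Given a set $M$ of vertices in a graph $G$, call two vertices of $G$ \textit{$M$-visible} if some shortest path between them has no internal vertex in $M$. The two vertices need not belong to $M$.

\begin{definition}
A set $M\subseteq V(G)$ is a mutual-visibility set if its members are pairwise $M$-visible. The mutual-visibility number $\mu(G)$ is the maximum size of such a set.
\end{definition}

This parameter is due to Di Stefano~\cite{DS}. We consider it for the \textit{hypercube} $Q_n$, whose vertices are the subsets of $[n]=\{1,\dots,n\}$, two of them being adjacent when they differ in one element. Cicerone, Di Fonso, Di Stefano, Navarra, and Piselli~\cite{CDDNP} found mutual-visibility sets of order $2^n/\sqrt n$ in $Q_n$, and Kor\v{z}e and Vesel~\cite{KV} proved that $\mu(Q_n)\leq\frac{59}{128}\cdot2^n$ for $n\geq7$. The order of magnitude was settled by Axenovich and Liu~\cite[Theorem 1.1]{AL}, whose main theorem states that $\mu(Q_n)>\frac{14}{75}\cdot2^n$ for all $n$. The purpose of this note is to give a simpler proof. Since $\frac{4}{21}=\frac{100}{525}>\frac{98}{525}=\frac{14}{75}$, their theorem is contained in the following one.

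\begin{theorem}
\label{main}
The inequality $\mu(Q_n)>\frac{4}{21}\cdot2^n$ holds for all $n\in\mathbb{N}$.
\end{theorem}

Axenovich and Liu take every third layer of $Q_n$ and remove some vertices, the \textit{holes}, through which shortest paths can pass. The holes come from a theorem of Ellis, Ivan, and Leader~\cite{EIL} on the Tur\'an densities of hypergraphs called daisies. That theorem is proved by counting the bases of a finite vector space, blowing up the hypergraph of bases, and taking two limits. Two monotonicity statements then lead back to finite $n$, and the constant comes from the evaluation $\prod_{k\geq1}(1-3^{-k})=0.5601\ldots$.

We keep the plan of layers with holes from~\cite{AL} and the linear-algebraic idea from~\cite{EIL}. The new point is the placement of the layers. To make holes with the field $\mathbb{F}_4$, a layer needs a gap of $4$ on \textit{one} side only, and complementation lets us choose the side. Two layers can therefore share one long gap. This allows us to use two layers out of every seven, and a union bound shows that more than two thirds of each can be kept. Tur\'an densities, the blow-up, the limits, the monotonicity statements, the count of bases, and the infinite product all disappear. In addition, one rule replaces the four path constructions in the appendix of~\cite{AL}.

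Lemma \ref{holes}, which supplies the holes, is known, and we prove it in full. Random versions of the construction of~\cite{EIL} were used by Alon~\cite{Alon} and by Grebennikov and Marciano~\cite{GM}, and the lemma with its union bound is a special case of a proposition of Peji\'c~\cite[Section 2.1]{Pejic}. With equally spaced layers, that argument stops at the constant $\frac16<\frac{14}{75}$ (see Section \ref{conclusions}). Complementation of daisy-free families also appears in Behague and Calbet~\cite[Observation 2.4]{BC}.

Section \ref{mutual} contains the whole proof of Theorem \ref{main} and relies on none of the cited results. In Section \ref{conclusions} we discuss the spacing and show that one further observation raises the constant to $\frac{3}{14}$.

\section{Mutual-visibility in $Q_n$}
\label{mutual}
For $0\leq r\leq n$, the \textit{layer} $\mathcal{L}_r$ consists of the $r$-element subsets of $[n]$. The distance between vertices $A$ and $B$ of $Q_n$ is the size of their symmetric difference $A\Delta B$. By a \textit{hyperplane} we mean a linear subspace of codimension one.

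\subsection{Construction of a mutual-visibility set}
We first choose the holes.

\begin{lemma}
\label{holes}
For $0\leq r\leq n$ there is a family $\mathcal{H}_r\subseteq\mathcal{L}_r$ with $|\mathcal{H}_r|<\frac13\binom nr$ and the following property. If $S\subseteq T\subseteq[n]$ satisfy $|S|\leq r-2$ and $|T|\geq r+4$, then $S\subseteq C\subseteq T$ for some $C\in\mathcal{H}_r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{holes}]
Choose $v_1,\dots,v_n\in\mathbb{F}_4^r$ independently and uniformly at random. Put $C\in\mathcal{L}_r$ into $\mathcal{H}_r$ if the vectors $v_i$, $i\in C$, lie in a common hyperplane. There are $(4^r-1)/3$ hyperplanes, and each contains these $r$ vectors with probability $4^{-r}$. Hence $C\in\mathcal{H}_r$ with probability less than $\frac13$, and we can fix the vectors so that $|\mathcal{H}_r|<\frac13\binom nr$.

Given $S$ and $T$, enlarge $S$ inside $T$ until $|S|=r-2$. The vectors indexed by $S$ lie in a subspace $W$ of dimension $r-2$. Since $\mathbb{F}_4^r/W\cong\mathbb{F}_4^2$ is a union of five lines through the origin, $\mathbb{F}_4^r$ is a union of five hyperplanes containing $W$. As $|T\setminus S|\geq6$, one of them contains $v_i$ and $v_j$ for distinct $i,j\in T\setminus S$. Take $C=S\cup\{i,j\}$.
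\end{proof}

Let $\mathcal{H}^*_r=\{[n]\setminus C:\,C\in\mathcal{H}_{n-r}\}\subseteq\mathcal{L}_r$. This family also has fewer than $\frac13\binom nr$ members. By taking complements, we see that it has a member between $S$ and $T$ whenever $S\subseteq T$, $|S|\leq r-4$, and $|T|\geq r+2$. For $\lambda\in\{0,\dots,6\}$ define
\begin{equation*}
M(\lambda)=\bigcup_{r\equiv\lambda\pmod{7}}(\mathcal{L}_r\setminus\mathcal{H}_r)\ \ \cup\bigcup_{r\equiv\lambda+4\pmod{7}}(\mathcal{L}_r\setminus\mathcal{H}^*_r).
\end{equation*}
Call $\mathcal{L}_r$ \textit{selected} if $r\equiv\lambda$ or $r\equiv\lambda+4\pmod{7}$.

\begin{lemma}
\label{visible}
Let $M=M(\lambda)$. Any two vertices in selected layers are $M$-visible. In particular, $M$ is a mutual-visibility set.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{visible}]
Let $A\neq B$ lie in selected layers, with $|A|\leq|B|$. We use induction on $|B|-|A|$.

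Suppose first that no selected layer $\mathcal{L}_r$ has $|A|<r<|B|$. Here we zigzag, as in~\cite{AL,CDDNP}. Add an element of $B\setminus A$ to $A$. Then, as long as the current set $X$ is incomparable with $B$, repeat the following pair of steps: add an element of $B\setminus X$, and delete an element of $X\setminus B$. The sets visited have size $|A|+1$ or $|A|+2$, so they are not in $M$. We stop at a set of size $|A|+1$ comparable with $B$. Either it contains $B$ and is adjacent to $B$, or it is a subset of $B$ and we add the missing elements one by one, crossing no selected layer. Every step decreases the distance to $B$, so this is a shortest path.

Now suppose that a selected layer $\mathcal{L}_r$ has $|A|<r<|B|$. If $r\equiv\lambda\pmod{7}$, then $|A|\leq r-3$ and $|B|\geq r+4$. Otherwise $|A|\leq r-4$ and $|B|\geq r+3$. So $\mathcal{H}_r$ in the first case, and $\mathcal{H}^*_r$ in the second, provides a set $C\in\mathcal{L}_r\setminus M$ with $A\cap B\subseteq C\subseteq A\cup B$. These inclusions give $|A\Delta C|+|C\Delta B|=|A\Delta B|$. By induction there are shortest paths from $A$ to $C$ and from $C$ to $B$ with no internal vertex in $M$, and their concatenation is the required shortest path from $A$ to $B$.
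\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
As $\lambda$ runs from $0$ to $6$, each $r$ occurs once in each of the two unions defining $M(\lambda)$. Therefore
\begin{equation*}
\sum_{\lambda=0}^{6}|M(\lambda)|=\sum_{r=0}^{n}\bigl(|\mathcal{L}_r\setminus\mathcal{H}_r|+|\mathcal{L}_r\setminus\mathcal{H}^*_r|\bigr)>\frac43\cdot2^n.
\end{equation*}
Thus some $M(\lambda)$ has more than $\frac{4}{21}\cdot2^n$ vertices, and Lemma \ref{visible} completes the proof.
\end{proof}

\section{Concluding remarks}
\label{conclusions}
The unequal gaps are what makes Lemma \ref{holes} sufficient. Over $\mathbb{F}_q$, its proof bounds the proportion of holes by $\frac{1}{q-1}$ and needs a gap of $q$ on one side. Taking every $d$-th layer, with $d\geq3$, thus requires $q\leq d$ and yields a constant of at most $\frac1d\bigl(1-\frac{1}{d-1}\bigr)\leq\frac16$.

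With a slightly longer argument in place of the pigeonhole principle, our spacing gives
\begin{equation}
\label{better}
\mu(Q_n)>\frac{3}{14}\cdot2^n\quad\text{for all }n\in\mathbb{N}.
\end{equation}
To prove this, define $\mathcal{H}_r$ as before but over $\mathbb{F}_5$, so that the union bound gives $|\mathcal{H}_r|<\frac14\binom nr$, and remove $\mathcal{H}_r$ from the selected layers of both kinds. Averaging over $\lambda$ now gives the constant $\frac27\cdot\frac34=\frac{3}{14}$. The proof of Lemma \ref{visible} only needs a member of $\mathcal{H}_r$ between $S$ and $T\supseteq S$ when one of $r-|S|$ and $|T|-r$ is at least $3$ and the other is at least $4$.

Suppose there is no such member. Then every $r$-set between $S$ and $T$ indexes a basis of $\mathbb{F}_5^r$. Fix one such set $C$. For $i\in C\setminus S$ and $j\in T\setminus C$, let $a_{ij}$ be the coefficient of $v_i$ when $v_j$ is written in this basis. Exchanging $I\subseteq C\setminus S$ for an equally large $J\subseteq T\setminus C$ produces a basis, so every square submatrix of $(a_{ij})$ is nonsingular. Take a $3\times4$ submatrix of $(a_{ij})$ or of its transpose, and let $p_1,p_2,p_3\neq0$ be the products of the entries in its three rows. For any two rows, the four ratios of corresponding entries are nonzero and distinct, so their product is $1\cdot2\cdot3\cdot4=-1$ in $\mathbb{F}_5$. Hence $p_1=-p_2=p_3=-p_1$, a contradiction. This proves \eqref{better}. The fact about matrices used here is the case $q=5$ of Bose's bound on arcs in projective planes over fields of odd order~\cite{Bose}, and multiplying all the ratios is a classical device, used by Segre~\cite{Segre}.

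The sequence $\mu(Q_n)/2^n$ is non-increasing, because a mutual-visibility set meets each subcube in a mutual-visibility set of that subcube. Its limit lies between $\frac{3}{14}$ and the bound $\frac{1916879}{4718592}<0.407$ of Bodn\'ar reported in~\cite{AL}. Is the limit at least $\frac14$?

\end{document}
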